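# Restriction of BC-type Jacobi polynomials for every Jack parameter: a Cauchy identity, an integral formula and uniform asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olshanski computed the coefficients $\Lambda^N_K(\nu,\kappa)$ that describe the restriction from $N$ to $K$ variables of symplectic and orthogonal characters, and of multivariate Jacobi polynomials with Jack parameter $\theta=1$. We treat every $\theta>0$. We extend his Cauchy-type identity and invert it by an explicit $K$-fold integral, in which $\nu$ enters only through a product of linear factors and their inverses. We deduce a large-$N$ approximation with error $O(1/N)$, uniformly over all $\nu$.

## 1. Introduction

### 1.1. The problem and earlier results

Fix $\theta>0$ and $a,b>-1$, and put $\varepsilon=(a+b+1)/2$. Let $\mathbb Y_n$ be the set of partitions with at most $n$ parts. The Heckman–Opdam Jacobi polynomials $\mathcal J_\nu(y_1,\dots,y_n)$, $\nu\in\mathbb Y_n$, are the symmetric orthogonal polynomials on $[0,1]^n$ for the weight
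$$w_{a,b}(y)=\prod_j y_j^a(1-y_j)^b\prod_{i<j}|y_i-y_j|^{2\theta}.$$
We normalize them by $\mathcal J_\nu(0)=1$. The variable of [O] and [OO] is $x=1-2y$. For $N>K\ge1$, define $\Lambda^N_K$ by
$$\mathcal J_\nu(y_1,\dots,y_K,0,\dots,0)=\sum_{\kappa\in\mathbb Y_K}\Lambda^N_K(\nu,\kappa)\,\mathcal J_\kappa(y_1,\dots,y_K),\qquad \nu\in\mathbb Y_N.\tag{1}$$
For $\theta=1$ and $(a,b)=(\frac12,\frac12),(\frac12,-\frac12),(-\frac12,-\frac12)$, this is the restriction of normalized characters of $Sp(2N)$, $SO(2N+1)$, $SO(2N)$. The spherical functions of real and quaternionic Grassmannians require $\theta=\frac12$ and $\theta=2$.

The best earlier results known to me are these.

* For $\theta=1$ and $a+b\ge-1$, Olshanski [O] proved a Cauchy-type identity for $\Lambda^N_K$ (his Theorem A). He deduced from it a $K\times K$ determinantal formula (Theorem B) and computed the entries (Theorems C and D). He postponed the large-$N$ analysis.
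* For the unitary groups, the analogous formula and a uniform approximation theorem are due to Borodin and Olshanski [BO]. Petrov [P] gave another proof of the formula and a $q$-analogue.
* For general $\theta$, the coefficients can be obtained from branching rules and generalized binomial coefficients [R1, DE], as sums whose size grows with $\nu$. Okounkov and Olshanski [OO, Theorem 1.4] found all large-$N$ limits of the left side of (1) for $a\ge b\ge-\frac12$. Their theorem concerns convergent sequences, for which $|\nu|=O(N)$, and gives no rate.

### 1.2. Notation and quoted facts

We write $\Gamma(u\pm t)=\Gamma(u+t)\Gamma(u-t)$, and similarly for several signs and for Pochhammer symbols. Put $[x]_\mu=\prod_i(x-\theta(i-1))_{\mu_i}$. *Invariant* means invariant under permutations and sign changes of the variables. For $\mu\subseteq M^K$, put $\bar\mu=(M-\mu_K,\dots,M-\mu_1)$.

Apart from classical analysis, the proofs use only the following facts.

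**(F1) Jack polynomials** [M, Ch. VI]. We have $P_\mu(y)=\sum_T\psi_T\prod_{(i,j)\in\mu}y_{T(i,j)}$, summed over reverse semistandard tableaux of shape $\mu$, with Macdonald's weights $\psi_T=\psi_T(\theta)$. The lexicographically leading term is $y^\mu$, and $P_\mu$ is stable under setting variables to zero. In $K$ variables,
$$P_{\mu+1^K}(y)=y_1\cdots y_K\,P_\mu(y),\qquad (y_1\cdots y_K)^MP_{\bar\mu}(1/y)=P_\mu(y).$$
The Cauchy identity is
$$\sum_\mu q_\mu P_\mu(x)P_\mu(y)=\prod_{i,j}(1-x_iy_j)^{-\theta},\qquad q_\mu=\prod_{(i,j)\in\mu}\frac{\mu_i-j+\theta(\mu_j'-i)+\theta}{\mu_i-j+\theta(\mu_j'-i)+1}.$$

**(F2) Okounkov's interpolation polynomials** [Ok], [OO, Propositions 2.1, 2.2 and (2.2)]. In $n$ variables put
$$I_\mu(t;s)=\sum_T\psi_T\prod_{(i,j)\in\mu}\Big(\big(s+\theta(n-T(i,j))+j-1-\theta(i-1)\big)^2-t_{T(i,j)}^2\Big).\tag{2}$$
This differs from [OO] by a shift of variables and the sign $(-1)^{|\mu|}$. It is an invariant polynomial with top-degree part $P_\mu(-t^2)$. Put $\lambda^s=(\lambda_i+\theta(n-i)+s)_{i=1}^n$. Then $I_\mu(\lambda^s;s)=0$ unless $\mu\subseteq\lambda$, and $I_\mu(\mu^s;s)\neq0$ for $s>-\frac12$.

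**(F3) The binomial formula** [OO, Proposition 2.3 and Remark 2.5]. In $n$ variables,
$$\mathcal J_\nu(y)=\sum_{\mu\subseteq\nu}\frac{q_\mu\,I_\mu(\nu^\varepsilon;\varepsilon)}{[\theta n]_\mu\,[\theta(n-1)+a+1]_\mu}\,P_\mu(y).$$

### 1.3. New results

Put
$$\alpha=\frac{a+b+2-\theta}2,\quad \beta=\frac{b-a+\theta}2,\quad \gamma=\theta(N-2K+1)-\alpha,\quad \delta=\theta N+\alpha,\tag{3}$$
$$F_\nu(t)=\prod_{l=1}^{\nu_1}\frac{(\delta+l-1-\theta\nu_l')^2-t^2}{(\delta+l-1)^2-t^2}.\tag{4}$$
For $\mu\in\mathbb Y_K$ and $d\in\mathbb C$, define a rational function of $t=(t_1,\dots,t_K)$ by
$$\sigma_\mu(t;d)=\frac{I_{\bar\mu}(t;1-d-M)}{\prod_j(d\pm t_j)_M}.\tag{5}$$
It does not depend on the choice of $M\ge\mu_1$ (Lemma 5). Define a linear map $T_d=T_d^{\alpha,\beta}$ on symmetric polynomials in $K$ variables by
$$T_dP_\mu=[d-\alpha]_\mu\,[d-\beta]_\mu\,\sigma_\mu(t;d),$$
and put
$$G_\kappa=T_\delta\mathcal J_\kappa,\qquad G^*_\kappa=T_{1-\gamma}\mathcal J_\kappa .$$
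By (F3), these are explicit finite sums over $\mu\subseteq\kappa$. For $K=1$,
$$T_d\mathcal J_k={}_4F_3\!\left[\begin{matrix}-k,\ k+2\varepsilon,\ d-\alpha,\ d-\beta\\ d+t,\ d-t,\ a+1\end{matrix}\,;1\right].$$

**Theorem 1 (Cauchy identity).** *For all $\theta>0$ and $a,b>-1$, the functions $G_\kappa$ are linearly independent, and for every $\nu\in\mathbb Y_N$*
$$\prod_{j=1}^KF_\nu(t_j)=\sum_{\kappa\in\mathbb Y_K}\Lambda^N_K(\nu,\kappa)\,G_\kappa(t).$$

At $\theta=1$ this is Theorem A of [O], from which the determinantal formula follows. For general $\theta$ we invert the identity by an integral. Put
$$W(t)=\prod_{j=1}^K\frac{\Gamma(\alpha\pm t_j)\Gamma(\beta\pm t_j)\Gamma(\gamma\pm t_j)}{\Gamma(\pm2t_j)\,\Gamma(\delta\pm t_j)}\prod_{i<j}\frac{\Gamma(\theta\pm t_i\pm t_j)}{\Gamma(\pm t_i\pm t_j)},$$
$$Z=\prod_{i=0}^{K-1}\frac{\Gamma(\gamma+\alpha+\theta i)\,\Gamma(\gamma+\beta+\theta i)}{\Gamma(\delta-\alpha-\theta i)\,\Gamma(\delta-\beta-\theta i)},\qquad h_\kappa=\int_{[0,1]^K}\mathcal J_\kappa^2\,w_{a,b}\,dy .$$
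A *contour* is an upward oriented curve $\mathcal C=\{\xi(\tau)+\mathrm i\tau:\tau\in\mathbb R\}$, where $\xi$ is real, odd, continuous, piecewise smooth and compactly supported. It is *$M$-admissible* if $\alpha$, $\beta$ and $\gamma-M$ lie strictly to its right.

**Theorem 2 (explicit formula).**

(i) *If $|a+1-\theta|\le b+1$ and $\kappa_1<\gamma$, then, with $\mathcal C=\mathrm i\mathbb R$,*
$$\Lambda^N_K(\nu,\kappa)=\frac1{Z\,h_\kappa}\int_{\mathcal C^K}G^*_\kappa(t)\,W(t)\prod_{j=1}^KF_\nu(t_j)\,\frac{dt_j}{4\pi\mathrm i}.\tag{6}$$

(ii) *For all $\theta>0$, $a,b>-1$, $N>K$, $\nu$ and $\kappa$, formula (6) holds in the following sense. In $Z$, $W$ and $T_{1-\gamma}$, replace $(\alpha,\beta,\gamma)$ by $(\alpha+\mathrm i\eta,\beta-\mathrm i\eta,\gamma+2\mathrm i\eta)$, keeping $\delta$ fixed. Integrate over any $\kappa_1$-admissible contour (one exists), and let $\eta\downarrow0$.*

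The first condition in (i) says that $\alpha,\beta\ge0$. It holds for the three series of characters. It also holds for the real, complex and quaternionic Grassmannians of $N$-planes in dimension $2N$ or $2N+1$.

If $\theta$ is an integer and $a,b\in\mathbb Z+\frac12$, the duplication formula shows that the integrand in (6) is rational. For example, for $SO(2N)$,
$$\Lambda^N_1(\nu,0)=\frac1\pi\int_{\mathbb R}F_\nu(\mathrm i\tau)\,\frac{(N-1)\,d\tau}{(N-1)^2+\tau^2}.$$

For the asymptotic results, define $\Phi_\nu$ on $[0,1]$ by $\Phi_\nu\big(\delta^2/(\delta^2+\tau^2)\big)=F_\nu(\mathrm i\tau)$ and $\Phi_\nu(0)=1$. For a function $\varphi$ on $[0,1]$, put
$$\Lambda^\infty_K(\varphi,\kappa)=\frac1{h_\kappa}\int_{[0,1]^K}\prod_j\varphi(y_j)\,\mathcal J_\kappa(y)\,w_{a,b}(y)\,dy .$$

**Theorem 3 (uniform asymptotics).** *Fix $\theta>0$, $a>-1$, $b\ge-\frac12$, $K$ and $\kappa$. There are $C$ and $N_0$ such that, for all $N\ge N_0$ and all $\nu\in\mathbb Y_N$,*
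$$\big|\Lambda^N_K(\nu,\kappa)-\Lambda^\infty_K(\Phi_\nu,\kappa)\big|\le\frac CN\,\Lambda^\infty_K(\Phi_\nu,\varnothing)\le\frac CN .$$
*The order $1/N$ cannot be improved, already for $K=1$ and $\kappa=\varnothing$.*

For $\kappa=\varnothing$ this bounds the *relative* error, however small the coefficient is. In the group cases, $\Lambda^N_K(\nu,\varnothing)$ is the dimension of the space of vectors fixed by the rank $K$ subgroup, divided by the dimension of the representation.

We can also approximate by the limit functions of [OO]. Call $(i,j)\in\nu$ a *row box* if $j-1\ge\theta(i-1)$, and a *column box* otherwise. Let $r_i$ be the number of row boxes in row $i$, and $m_j$ the number of column boxes in column $j$. Put
$$\varphi_\nu(y)=\prod_j\Big(1-\frac{m_j}N\Big(2-\frac{m_j}N\Big)y\Big)\prod_i\Big(1+\frac{r_i}{\theta N}\Big(2+\frac{r_i}{\theta N}\Big)y\Big)^{-\theta}.$$
This is the function [OO, (1.12)] with Vershik–Kerov parameters $(r_i/N)$, $(m_j/N)$ and $0$.

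**Corollary 4.** *Under the hypotheses of Theorem 3,*
$$\sup_{\nu\in\mathbb Y_N}\big|\Lambda^N_K(\nu,\kappa)-\Lambda^\infty_K(\varphi_\nu,\kappa)\big|=O(1/N).$$

This is a type $BC$ counterpart, for every $\theta$, of the uniform approximation theorem of [BO]. To my knowledge Theorem 1 is new for $\theta\ne1$, while Theorems 2 and 3 and Corollary 4 are new even for $\theta=1$. No determinantal formula is claimed for $\theta\neq1$.

**Sources of the methods.** Combining a binomial formula with a Cauchy identity is the strategy of [BO, O]. Proposition 6 is a close relative of the Cauchy identities in [Ok, R1], and [O2] contains a type A analogue. Lemma 7 is the $q=1$ case of a difference equation of Rains [R1]. The weight $W$, and the proof of Proposition 8 by a recurrence and a limit, follow the pattern of Gustafson's integrals [G]. I expect Proposition 8 to be a degenerate case of Rains's elliptic biorthogonality [R2]. It is also related to the correspondence between Jacobi and Wilson polynomials found by Koornwinder; see [N, Z]. All these auxiliary statements are proved below.

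## 2. Proof of Theorem 1

The $I_\mu(\cdot\,;s)$ with $|\mu|\le m$ form a basis of the invariant polynomials of degree at most $2m$. The triangularity in (F2) gives the following principle.

**(U)** Let $s>0$, and let $S$ be a set of partitions closed under taking subdiagrams. If $\sum c_\mu I_\mu(\cdot\,;s)$ vanishes at $\lambda^s$ for all $\lambda\in S$, then $c_\mu=0$ for all $\mu\in S$.

**Lemma 5.** *In $K$ variables, $I_{\lambda+1^K}(t;s)=\prod_j(s^2-t_j^2)\,I_\lambda(t;s+1)$. Consequently (5) is independent of $M$.*

*Proof.* Both sides are polynomial in $s$, so assume $s>0$. They have the same top-degree part. Both vanish at $\eta^s$ when $|\eta|<|\lambda|+K$. For the right side this holds because either $\eta_K=0$, so that $t_K=s$, or $\eta^s=(\eta-1^K)^{s+1}$. Apply (U) to the difference. ∎

**Proposition 6.** *For $\nu\in\mathbb Y_N$,*
$$\prod_{j=1}^KF_\nu(t_j)=\sum_{\mu\in\mathbb Y_K}q_\mu\,I_\mu(\nu^\varepsilon;\varepsilon)\,\sigma_\mu(t;\delta),$$
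*where $I_\mu$ has $N$ variables.*

*Proof.* We have $\delta=\theta N+\varepsilon+(1-\theta)/2$. After clearing denominators, the identity is polynomial in $\varepsilon$. So we may assume that $\varepsilon>0$ and that $\varepsilon$ avoids any given countable set.

Take $M\ge\nu_1$. No entry of a tableau repeats within a column, so each $I_{\bar\mu}$ with $\mu\subseteq M^K$ has degree at most $M$ in each $t_j^2$. By counting dimensions, these polynomials form a basis of the invariant polynomials with that property. Hence
$$\Pi(t):=\prod_{j=1}^K\prod_{l=1}^M\big((\delta+l-1-\theta\nu'_l)^2-t_j^2\big)=\sum_{\mu\subseteq M^K}c_\mu(\nu)\,I_{\bar\mu}(t;1-\delta-M).$$
Equivalently, $\prod_jF_\nu(t_j)=\sum_\mu c_\mu(\nu)\sigma_\mu(t;\delta)$. The $\sigma_\mu$ are linearly independent, so $c_\mu(\nu)$ does not depend on $M$.

*Step 1: $c_\mu(\nu)=0$ unless $\mu\subseteq\nu$.* Let $\lambda$ be maximal under inclusion among the partitions with $c_\lambda(\nu)\ne0$. Evaluate at $\bar\lambda^{\,1-\delta-M}$. By (F2) only the term $\mu=\lambda$ survives. It is nonzero for generic $\varepsilon$, so $\Pi\neq0$ at this point.

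Up to order and sign, the coordinates of the point are $\delta+\lambda_j-1-\theta(j-1)$. Suppose $\lambda\not\subseteq\nu$. Take the least $j$ with $\lambda_j>\nu_j$, and put $l=\lambda_j$. Then $\nu_l'=j-1$, so $\Pi$ vanishes at the point. This contradiction shows that $\lambda\subseteq\nu$.

*Step 2: polynomiality in $\nu$.* Put $x=\nu^\varepsilon$, $x^0=\varnothing^\varepsilon$ and $c_{ij}=x_i^0+j-\frac12$. Then $c_{ij}+\theta/2=\delta+j-1-\theta(i-1)$. Telescoping along columns gives
$$F_\nu(t)=\prod_{(i,j)\in\nu}\frac{(c_{ij}-\theta/2)^2-t^2}{(c_{ij}+\theta/2)^2-t^2}.\tag{7}$$
The polynomial $(c+\theta/2)^{2r}-(c-\theta/2)^{2r}$ is odd, with leading term $2r\theta c^{2r-1}$. It therefore equals $B_r(c+\frac12)-B_r(c-\frac12)$ for an even polynomial $B_r(x)=\theta x^{2r}+\cdots$. Telescoping along rows gives the expansion at infinity
$$\log F_\nu(t)=\sum_{r\ge1}\frac{t^{-2r}}r\sum_{i=1}^N\big(B_r(x_i)-B_r(x_i^0)\big).$$

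Expand $\prod_jF_\nu(t_j)$ in the variables $u_j=-t_j^{-2}$. Its coefficients of degree $m$ are invariant polynomials in $x$ of degree at most $2m$. Their parts of degree $2m$ are the corresponding coefficients of
$$\prod_{i,j}(1-x_i^2/t_j^2)^{-\theta}=\sum_\mu q_\mu P_\mu(-x^2)P_\mu(u).$$
By (5) and (F1), $\sigma_\mu$ equals $P_\mu(u)$ plus terms of higher degree in $u$. Solving this unitriangular system shows that $c_\mu(\nu)$ is an invariant polynomial in $x$ with top-degree part $q_\mu P_\mu(-x^2)$.

Thus $c_\mu-q_\mu I_\mu(\cdot\,;\varepsilon)$ has degree at most $2|\mu|-2$. By Step 1 it vanishes at $\nu^\varepsilon$ whenever $|\nu|<|\mu|$. It is zero by (U). ∎

*Proof of Theorem 1.* Define polynomials in $K$ variables by
$$f_z=\sum_{\mu\in\mathbb Y_K}\frac{q_\mu\,I_\mu(\nu^\varepsilon;\varepsilon)}{[\delta-\alpha-z]_\mu\,[\delta-\beta+z]_\mu}\,P_\mu .$$
Since $\delta-\alpha=\theta N$ and $\delta-\beta=\theta(N-1)+a+1$, (F3) and Proposition 6 give
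$$f_0(y)=\mathcal J_\nu(y,0,\dots,0),\qquad T_\delta^{\alpha+z,\beta-z}f_z=\prod_jF_\nu(t_j).\tag{8}$$
Applying $T_\delta$ to (1) proves the identity. The numbers $[\delta-\alpha]_\mu[\delta-\beta]_\mu$ are positive, so $T_\delta$ is injective and the $G_\kappa$ are independent. ∎

By (F3), the matrix $(\Lambda^N_K(\nu,\kappa))_{\nu,\kappa\in\mathbb Y_K}$ is triangular with nonzero diagonal. So the identity of Theorem 1 determines the $G_\kappa$. At $\theta=1$, (7) telescopes along rows to the characteristic function $F_N(t;\nu;\varepsilon)$ of [O]. Our $G_\kappa$ is then the function $G_{\kappa,K}/d_K(\kappa;\varepsilon)$ of [O, §4].

## 3. A difference equation

In §3, §4 and Proposition 8, the parameters $\alpha,\beta,\gamma,\delta$ are free, and $a,b$ are *defined* by
$$\alpha+\beta=b+1,\qquad \delta-\gamma=a+b+2+2\theta(K-1).\tag{9}$$
The values (3) satisfy (9).

For an invariant function $f$ of $K$ variables, put
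$$A_{u,v}(t)=\prod_j\frac{(u+t_j)(v+t_j)}{2t_j}\prod_{i<j}\frac{t_i+t_j+\theta}{t_i+t_j},\qquad D(u,v)f(t)=\sum_{\zeta\in\{\pm1\}^K}A_{u,v}(\zeta t)\,f(\zeta t+\tfrac12).$$
Here $\zeta t=(\zeta_jt_j)_j$, and $\frac12$ is added to every coordinate.

**Lemma 7.** $\displaystyle D(s,v)\,I_\lambda(\cdot\,;s+\tfrac12)=\prod_{j=1}^K\big(s+v+\lambda_j+\theta(K-j)\big)\,I_\lambda(\cdot\,;s).$

*Proof.* We may assume $s>0$. Write $f=I_\lambda(\cdot\,;s+\frac12)$ and $D=D(s,v)$. The product of $Df$ with $\prod t_j\prod_{i<j}(t_i^2-t_j^2)$ is an anti-invariant polynomial. Hence $Df$ is an invariant polynomial.

*Degree and leading coefficient.* A monomial $t^{2m}$ of $f$ contributes to $2^KA_{s,v}(t)f(t+\frac12)$ the expression
$$t^{2m}\,t_1\cdots t_K\prod_j\Big(1+\frac s{t_j}\Big)\Big(1+\frac v{t_j}\Big)\Big(1+\frac1{2t_j}\Big)^{2m_j}\prod_{i<j}\Big(1+\theta\sum_{k\ge0}\frac{(-t_j)^k}{t_i^{k+1}}\Big),$$
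expanded in the region $|t_1|>\dots>|t_K|$. Averaging over $\zeta$ keeps exactly the monomials that are even in every variable.

Each nonconstant term in each bracket has degree $-1$ and is odd in exactly one variable. So at least $K$ such terms must be chosen, and $\deg Df\le2|\lambda|$.

In degree $2|\lambda|$, we choose for each $j$ exactly one term that is odd in $t_j$. Multiplied by $t_j$, this term is either constant or lexicographically smaller than $1$. The constant choices sum to $s+v+m_j+\theta(K-j)$. Therefore $D$ multiplies the coefficient of $t^{2\lambda}$ in $f$ by the stated product.

*Vanishing.* Let $t=\eta^s$, with $|\eta|\le|\lambda|$ and $\eta\ne\lambda$. No denominator of $A_{s,v}(\zeta t)$ vanishes. We have
$$f(\zeta t+\tfrac12)=f(t+\zeta/2)=f(\hat\eta^{\,s+1/2}),\qquad \hat\eta_j=\eta_j-(1-\zeta_j)/2 .$$
If $\hat\eta$ is a partition, this value is zero, because $\lambda\not\subseteq\hat\eta$. Otherwise there are two cases.

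* $\eta_K=0$ and $\zeta_K=-1$. Then $A_{s,v}(\zeta t)$ contains the factor $s-t_K=0$.
* $\eta_i=\eta_{i+1}$, $\zeta_i=-1$ and $\zeta_{i+1}=1$ for some $i$. Then it contains the factor $t_{i+1}-t_i+\theta=0$.

So $Df(\eta^s)=0$. By (U), $Df$ is a multiple of $I_\lambda(\cdot\,;s)$, and the multiple was found above. ∎

Put $Q_d=\prod_j(d\pm t_j)_M$. The identity
$$\frac{1-d+t}{(d+t)_M(d-1-t)_M}=\frac{1-d-M+t}{(d\pm t)_M}$$
gives $D(1-d,v)(f/Q_{d-1/2})=Q_d^{-1}D(1-d-M,v)f$. Lemma 7 therefore yields
$$D(1-d,v)\,\sigma_\mu(\cdot\,;d-\tfrac12)=\prod_{i=1}^K\big(1-d+v-\mu_i+\theta(i-1)\big)\,\sigma_\mu(\cdot\,;d).$$
Take $v=\alpha$ and use
$$[x]_\mu\prod_{i=1}^K(x+\mu_i-\theta(i-1))=[x+1]_\mu\prod_{i=1}^K(x-\theta(i-1))$$
with $x=d-\alpha-1$. The dependence of the eigenvalue on $\mu$ disappears, and we obtain
$$D(1-d,\alpha)\,T_{d-1/2}^{\alpha+1/2,\,\beta-1/2}=e(1-d+\alpha)\,T_d^{\alpha,\beta},\qquad e(x):=\prod_{i=0}^{K-1}(x+\theta i).\tag{10}$$

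## 4. Estimates for large $\delta$

Fix real $a>-1$ and $b\ge-\frac12$, and let $\delta\to+\infty$ subject to (9). The following estimates are uniform for bounded $\alpha\in\mathbb C$ and bounded $\operatorname{Re}t_j$. Put $y_j=\delta^2/(\delta^2-t_j^2)$. These numbers are bounded.

**(E1)** *For a fixed symmetric polynomial $g$, both $T_\delta g(t)$ and $T_{1-\gamma}g(t)$ equal $g(y)+O(1/\delta)$.*

To see this, take $d=\delta$ or $d=1-\gamma$ and substitute (2) into (5). Every factor in the numerator or denominator has the form
$$(\delta+O(1))^2-t_j^2=\delta^2y_j^{-1}\big(1+O(1/\delta)\big).$$
Each entry occurs at most $M$ times in a tableau, so each term contains only nonnegative powers of the $y_j$. Hence
$$\delta^{2|\mu|}\sigma_\mu(t;d)=(y_1\cdots y_K)^MP_{\bar\mu}(1/y)+O(1/\delta)=P_\mu(y)+O(1/\delta).$$
Also $[d-\alpha]_\mu[d-\beta]_\mu=\delta^{2|\mu|}(1+O(1/\delta))$. This proves (E1).

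Let $V(t)$ be $W(t)$ without the factors $\Gamma(\gamma\pm t_j)/\Gamma(\delta\pm t_j)$. Put $\omega=2K(b+1)+2\theta K(K-1)$. Since $\delta-\gamma$ is fixed, the standard asymptotics for a ratio of gamma functions gives

**(E2)** $\quad W(t)/Z=\delta^{-\omega}\,V(t)\prod_jy_j^{\delta-\gamma}\,\big(1+O(1/\delta)\big).$

Let $\mathfrak c=\{\tau_1>\dots>\tau_K>0\}$. Define the gaps $\Delta_k=\tau_k-\tau_{k+1}$, where $\tau_{K+1}=0$. Put $\mathbf n=(K,K-1,\dots,1)$ and
$$V_0(\tau)=\prod_j\tau_j^{2b+1}\prod_{i<j}(\tau_i^2-\tau_j^2)^{2\theta}.$$
Because $b\ge-\frac12$, the function $V_0$ is nondecreasing in each gap.

Stirling's formula gives $\Gamma(u\pm\mathrm i\tau)=2\pi\tau^{2u-1}e^{-\pi\tau}(1+O(\tau^{-2}))$ for $\tau\ge2$ and bounded $u$ with $|\operatorname{Im}u|\le1$. The terms of order $1/\tau$ in the two factors cancel. Therefore:

**(E3)** *If $|\operatorname{Im}\alpha|\le1$ and all $\Delta_k\ge2$, then $V(\mathrm i\tau)=(4\pi)^KV_0(\tau)\big(1+O(\sum_k\Delta_k^{-2})\big)$.*

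Finally, take $y_j=\delta^2/(\delta^2+\tau_j^2)$. Then
$$2\tau^{2b+1}d\tau=\delta^{2b+2}(1-y)^by^{-b-2}|dy|,\qquad \tau_i^2-\tau_j^2=\delta^2\,\frac{y_j-y_i}{y_iy_j}.$$
By (9), for every bounded measurable symmetric function $g$,

**(E4)** $\displaystyle\quad\int_{[0,1]^K}g\,w_{a,b}\,dy=\int_{\mathfrak c}g(y)\,\rho(\tau)\,d\tau,\qquad \rho(\tau):=2^KK!\,\delta^{-\omega}V_0(\tau)\prod_jy_j^{\delta-\gamma}.$

## 5. A Parseval identity and the proof of Theorem 2

**Proposition 8.** *Let $p=(\alpha,\beta,\gamma,\delta)\in\mathbb C^4$, with $\operatorname{Re}a,\operatorname{Re}b>-1$ in (9). Let $f,g$ be symmetric polynomials in $K$ variables, with $g$ of degree at most $M$ in each variable. For every $M$-admissible contour $\mathcal C$,*
$$\int_{\mathcal C^K}(T_\delta f)\,(T_{1-\gamma}g)\,W\prod_j\frac{dt_j}{4\pi\mathrm i}=Z\int_{[0,1]^K}f\,g\,w_{a,b}\,dy .\tag{11}$$

*Proof.* Denote the left side by $B(p)$.

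*Step 1: analyticity.* The denominators of $T_\delta f$ are absorbed by $1/\Gamma(\delta\pm t_j)$. Those of $T_{1-\gamma}g$ turn $\Gamma(\gamma\pm t_j)$ into $\Gamma(\gamma-M\pm t_j)$. So the integrand is an entire function times
$$\prod_j\Gamma(\alpha\pm t_j)\Gamma(\beta\pm t_j)\Gamma(\gamma-M\pm t_j)\prod_{i<j}\Gamma(\theta\pm t_i\pm t_j).$$
The first product has no poles on $\mathcal C^K$, by admissibility. Neither does the second: since $\xi$ is odd, $t_i\pm t_j$ is real only when it is zero. By Stirling's formula, the integrand is $O\big(\prod_j(1+|\tau_j|)^{-2\operatorname{Re}a-3}\big)$, locally uniformly in $p$.

The linear homotopy between two admissible functions $\xi$ stays admissible and is constant for large $|\tau|$. By Stokes' theorem, $B(p)$ does not depend on the contour.

An admissible contour exists exactly when $u+v\notin(-\infty,0]$ for all $u,v\in\{\alpha,\beta,\gamma-M\}$, including $u=v$. Indeed, for an odd function $\xi$, the constraints $\xi(\operatorname{Im}u)<\operatorname{Re}u$ conflict only when $\operatorname{Im}(u+v)=0$ and $\operatorname{Re}(u+v)\le0$.

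Let $\Omega$ be the open set defined by these conditions and $\operatorname{Re}a,\operatorname{Re}b>-1$. Both sides of (11) are holomorphic on $\Omega$. The set $\Omega$ is connected: in the coordinates $(\alpha,\beta,\gamma,a)$, adding the same positive number to all four stays in $\Omega$ and leads into the convex region where all four real parts exceed $M+3$.

It therefore suffices to prove (11) for real $\alpha,\beta,\gamma,a>M+3$, with $\mathcal C=\mathrm i\mathbb R$.

*Step 2: a recurrence.* In this step we need only $\alpha,\beta,\gamma,a>M+2$. Put
$$p'=(\alpha',\beta',\gamma',\delta')=(\alpha+\tfrac12,\ \beta-\tfrac12,\ \gamma-\tfrac12,\ \delta-\tfrac12).$$
This has the same $a$ and $b$ as $p$. The function $X(t)=(-1)^KA_{1-\delta,\alpha}(t)W_p(t)$ equals
$$\prod_j\frac{\Gamma(\alpha+1+t_j)\Gamma(\alpha-t_j)\Gamma(\beta\pm t_j)\Gamma(\gamma\pm t_j)}{\Gamma(1+2t_j)\Gamma(-2t_j)\Gamma(\delta+t_j)\Gamma(\delta-1-t_j)}\ \prod_{i<j}\frac{\Gamma(\theta+1+t_i+t_j)\Gamma(\theta-t_i-t_j)\Gamma(\theta\pm(t_i-t_j))}{\Gamma(1+t_i+t_j)\Gamma(-t_i-t_j)\Gamma(\pm(t_i-t_j))}.$$
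Comparing factors gives $X(-t-\frac12)=A_{\gamma',\beta'}(t)W_{p'}(t)$.

Let $U=T_{\delta'}^{\alpha',\beta'}f$ and $U^*=T_{1-\gamma}^{\alpha,\beta}g$. The function $X(t)U(t+\frac12)U^*(t)$ is holomorphic near the set $\operatorname{Re}t_1=\dots=\operatorname{Re}t_K\in[-\frac12,0]$, and is $O(\prod_j(1+|\tau_j|)^{-2})$ on that set. Apply Cauchy's theorem in $t_1$, keeping the differences $t_j-t_1$ fixed. This moves all contours to $\operatorname{Re}t_j=-\frac12$. Then substitute $t\mapsto-t-\frac12$.

By invariance, the $2^K$ terms of $D$ contribute equally to each integral. We obtain
$$(-1)^K\int_{(\mathrm i\mathbb R)^K}\big(D(1-\delta,\alpha)U\big)\,U^*\,W_p\,dt=\int_{(\mathrm i\mathbb R)^K}U\,\big(D(\gamma',\beta')U^*\big)\,W_{p'}\,dt .$$
Use (10) on the left. On the right, use (10) with $(d,\alpha,\beta)$ replaced by $(1-\gamma',\beta',\alpha')$. The result is
$$B(p)\prod_{i=0}^{K-1}(\delta-\alpha-1-\theta i)=B(p')\prod_{i=0}^{K-1}(\gamma+\beta-1+\theta i).$$
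The constant $Z$ satisfies the same recurrence, so $B/Z$ takes the same value at $p$ and $p'$. Repeating the step with $\alpha$ and $\beta$ exchanged shows that $B/Z$ is unchanged under $(\gamma,\delta)\mapsto(\gamma+1,\delta+1)$.

*Step 3: the limit.* We may thus compute $B/Z$ by letting $\delta\to\infty$ in integer steps, with $\alpha,\beta,a$ fixed. Restrict the integral to $\mathfrak c$ by symmetry, and put $\tau=\delta v$.

Stirling's formula gives $|V(\mathrm i\tau)|\le CV_0(\tau+\mathbf n)$. Also $V_0$ is homogeneous of degree $\omega-K$. By (E1) and (E2), the integrand in $v$ is dominated by $CV_0(v+\mathbf n)\prod_j(1+v_j^2)^{\gamma-\delta}$, which is a fixed integrable function. By (E1)–(E4) and dominated convergence, the limit is $\int fg\,w_{a,b}\,dy$. ∎

*Proof of Theorem 2.* Return to the parameters (3).

(ii) For the perturbed parameters and $M=\kappa_1$, all the sums $u+v$ in Step 1 are non-real, except $\alpha+\beta=b+1>0$. So an admissible contour exists. The constant $Z$ is finite and nonzero. By (8) and Proposition 8, the perturbed right side of (6) equals
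$$\frac1{h_\kappa}\int_{[0,1]^K}f_{\mathrm i\eta}\,\mathcal J_\kappa\,w_{a-2\mathrm i\eta,\,b}\,dy .$$
As $\eta\to0$, this tends to $\Lambda^N_K(\nu,\kappa)$ by (1), (8) and orthogonality.

(i) If $\alpha,\beta>0$, the imaginary axis is admissible and the same argument works with $\eta=0$. If $\alpha=0$, use the parameters $(z,\beta-z,\gamma,\delta)$ and the polynomial $f_z$, and let $z\downarrow0$. Dominated convergence applies because
$$\left|\frac{\Gamma(z+\mathrm i\tau)}{\Gamma(2\mathrm i\tau)}\right|\le2\left|\frac{\Gamma(1+z+\mathrm i\tau)}{\Gamma(1+2\mathrm i\tau)}\right| .$$
The case $\beta=0$ is symmetric. ∎

## 6. Proof of Theorem 3

We use the parameters (3), so $\delta=\theta N+O(1)$. Throughout, $N$ is large. All constants, including the threshold for $N$, depend only on $\theta,a,b,K,\kappa$ and never on $\nu$.

One of $\alpha,\beta$ may be negative, in which case the imaginary axis is not admissible. We handle this by perturbing $(\alpha,\beta)$ around a circle and applying the maximum principle. Put $R=2+|\alpha-\beta|$.

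*Step 1: bounds for $F_\nu$.* Each factor of (4) has the form
$$\frac{x^2-t^2}{A^2-t^2}=\frac{x^2}{A^2}+\Big(1-\frac{x^2}{A^2}\Big)\frac{-t^2}{A^2-t^2},\qquad A\ge\delta,\quad\alpha\le x\le A .$$
For large $N$ we have $x^2\le A^2$ and $A\ge2R$. If $|t|\le R$, then
$$\frac{|t|^2}{|A^2-t^2|}\le\frac{R^2}{A^2-R^2}\le\frac{4R^2}{A^2+4R^2}.$$
It follows that $F_\nu(\mathrm i\tau)$ is nondecreasing for $\tau\ge0$, and
$$0\le F_\nu(\mathrm i\tau)\le1,\qquad |F_\nu(t)|\le F_\nu(2\mathrm iR)\quad\text{for }|t|\le R.\tag{12}$$
In particular $\Lambda^\infty_K(\Phi_\nu,\varnothing)\le1$.

On $\mathfrak c$, put
$$H(\tau)=\rho(\tau)\prod_jF_\nu(\mathrm i\tau_j),\qquad H^+(\tau)=H(\tau+2R\mathbf n).$$
By (E4), $S:=\int_{\mathfrak c}H\,d\tau=h_\varnothing\,\Lambda^\infty_K(\Phi_\nu,\varnothing)$. The translation maps $\mathfrak c$ into itself, so $\int_{\mathfrak c}H^+d\tau\le S$. By monotonicity of $F_\nu$ and $V_0$, we also have $H\le CH^+$.

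*Step 2: small gaps carry little mass.* We claim that
$$\int_{\mathfrak c}H^+(\tau)\,(1+\Delta_k)^{-2}\,d\tau\le CS/\delta .\tag{13}$$
Let $v_k=(1^k,0^{K-k})$ and $0\le r\le\delta$. The shift $\tau\mapsto\tau+rv_k$ increases $\Delta_k$ by $r$ and fixes the other gaps. It does not decrease $V_0$ or any $F_\nu(\mathrm i\tau_j)$. It changes each $y_j$ by a factor of at most $3$. Hence $H^+(\tau)\le CH^+(\tau+rv_k)$.

Average this inequality over $r\in[0,\delta]$ and change variables. The left side of (13) is at most
$$\frac C\delta\int_{\mathfrak c}H^+(\tau)\int_0^{\Delta_k}\frac{dr}{(1+\Delta_k-r)^2}\,d\tau\le\frac{CS}\delta .$$

*Step 3: a contour.* Put
$$E(z)=\int_{[0,1]^K}\Big(f_z(y)-\prod_j\Phi_\nu(y_j)\Big)\mathcal J_\kappa(y)\,w_{a,b}(y)\,dy .$$
We must show that $|E(0)|\le CS/\delta$. The poles of $f_z$ satisfy $|z|\ge\theta(N-K)$, so $E$ is holomorphic near the closed unit disc.

Let $|z|=1$ with $\operatorname{Im}z\ne0$, and use the parameters $(\alpha+z,\beta-z,\gamma,\delta)$. They have the same $a$ and $b$. Put $z'=z+(\alpha-\beta)/2$. Let $\mathcal C$ follow the imaginary axis for $|\tau|\ge2$, and be the polygonal line through $0,\pm z',\pm2\mathrm i$ in between.

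The points $\alpha+z$ and $\beta-z$ lie at distance $(b+1)/2$ to the right of $z'$ and $-z'$ respectively. Also $\gamma>\kappa_1$ for large $N$. So $\mathcal C$ is $\kappa_1$-admissible. Its bent part lies in $|t|\le R$, and $\xi$ has Lipschitz constant $O(1/|\operatorname{Im}z|)$.

A point at horizontal distance $d$ from $\mathcal C$ is therefore at distance at least $c\,d\,|\operatorname{Im}z|$ from $\mathcal C$. Apply this to $\alpha+z+m$, to $\beta-z+m$, and to $t+\theta+m$ with $t\in\mathcal C$, for integers $m\ge0$. It shows that on $\mathcal C^K$ the arguments of the gamma functions in the numerator of $V$ stay at distance at least $c\,|\operatorname{Im}z|$ from the poles. Together with Stirling's formula, this gives an integer $m_0=m_0(K)$ such that
$$|V(t)|\prod_j|dt_j/d\tau_j|\le C\,|\operatorname{Im}z|^{-m_0}\,V_0(\tau+\mathbf n),\qquad\tau\in\mathfrak c.\tag{14}$$

*Step 4: comparison.* By (8), Proposition 8 and symmetry, $\int f_z\mathcal J_\kappa w_{a,b}\,dy=\int_{\mathfrak c}L_z(\tau)\,d\tau$, where
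$$L_z(\tau)=2^KK!\,\frac{W(t)}Z\,T_{1-\gamma}\mathcal J_\kappa(t)\prod_j\frac{F_\nu(t_j)}{4\pi\mathrm i}\frac{dt_j}{d\tau_j}.$$
By (E4), $E(z)=\int_{\mathfrak c}\big(L_z-\mathcal J_\kappa(y)H\big)\,d\tau$, with $y_j=\delta^2/(\delta^2+\tau_j^2)$.

If all gaps are at least $2$, then $t=\mathrm i\tau$, and (E1)–(E3) give
$$L_z=H\cdot\Big(\mathcal J_\kappa(y)+O\big(\delta^{-1}+\textstyle\sum_k\Delta_k^{-2}\big)\Big).$$
If some gap is less than $2$, then $\sum_k(1+\Delta_k)^{-2}\ge\frac19$. In that case (E1), (E2), (12) and (14) give $|L_z|\le C|\operatorname{Im}z|^{-m_0}H^+$. So in both cases
$$|L_z-\mathcal J_\kappa(y)H|\le C\,|\operatorname{Im}z|^{-m_0}\,H^+\cdot\Big(\delta^{-1}+\sum_k(1+\Delta_k)^{-2}\Big).$$
By (13), $|E(z)|\le C|\operatorname{Im}z|^{-m_0}S/\delta$.

On the unit circle, $|1-z^2|=2|\operatorname{Im}z|$. The maximum principle applied to $(1-z^2)^{m_0}E(z)$ now gives $|E(0)|\le CS/\delta$, as required.

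*Step 5: sharpness.* Take $K=1$ and $\nu=(1^N)$. Then $F_\nu(t)=1-(\delta^2-\alpha^2)/(\delta^2-t^2)$. By (8),
$$f_0(y)=1-\frac{\delta+\alpha}{\delta-\beta}\,y,\qquad \Phi_\nu(y)=1-\Big(1-\frac{\alpha^2}{\delta^2}\Big)y .$$
Thus $\Phi_\nu-f_0=\big((b+1)/\delta+O(\delta^{-2})\big)y$. For $\kappa=\varnothing$ the error has exact order $1/N$. ∎

## 7. Proof of Corollary 4

Both $\Phi_\nu$ and $\varphi_\nu$ take values in $[0,1]$. By Theorem 3, it suffices to show that $|\Phi_\nu(y)-\varphi_\nu(y)|\le C/N$, uniformly in $\nu$ and $y\in(0,1]$.

Put $\tau^2=\delta^2(1-y)/y$ and $\tilde\tau^2=(\theta N)^2(1-y)/y$. Then $\tau=\tilde\tau\,(1+O(1/N))$. By (7), the box $(i,j)$ contributes to $\Phi_\nu(y)$ the factor
$$\frac{\tau^2+(x-\theta)^2}{\tau^2+x^2},\qquad x=\delta+j-1-\theta(i-1).$$

*Row boxes.* For the $k$-th row box in a row, $x=\theta N+k+O(1)$. Its factor is $\exp(-\int_{x-\theta}^xh_\tau(s)\,ds)$, where $h_\tau(s)=2s/(\tau^2+s^2)$. Since $|h_\tau'/h_\tau|\le1/s$,
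$$\int_{x-\theta}^xh_\tau\,ds=\big(1+O(1/N)\big)\,\theta\int_{\theta N+k-1}^{\theta N+k}h_{\tilde\tau}\,ds .$$
Moreover,
$$\int_{\theta N}^{\theta N+r}h_{\tilde\tau}\,ds=\log\Big(1+\frac r{\theta N}\Big(2+\frac r{\theta N}\Big)y\Big).$$
Write the product over $i$ in $\varphi_\nu$ as $e^{-Y}$, with $Y\ge0$. The row boxes then contribute $e^{-Y(1+O(1/N))}$ to $\Phi_\nu$. The difference is $O(1/N)$, because $Ye^{-Y/2}$ is bounded.

*Column boxes.* The top column box in column $j$ has $x\in[\delta-\theta,\delta)$. The column boxes of that column telescope to $1-p_j'$, where
$$p_j'=\frac{\theta m_j(2x-\theta m_j)}{\tau^2+x^2}=p_j\big(1+O(1/N)\big),\qquad p_j=\frac{m_j}N\Big(2-\frac{m_j}N\Big)y .$$
Here we used $m_j\le N$. Both $p_j$ and $p_j'$ lie in $[0,1]$. Along the segment $p_j(s)=(1-s)p_j+sp_j'$,
$$\Big|\frac d{ds}\prod_j(1-p_j(s))\Big|\le\frac CN\sum_jp_j(s)\prod_{k\ne j}(1-p_k(s))\le\frac CN .$$
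The last sum is the probability that exactly one of several independent events occurs, so it is at most $1$.

The row parts and the column parts of $\Phi_\nu$ and $\varphi_\nu$ lie in $[0,1]$ and differ by $O(1/N)$. The claim follows. ∎
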